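\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\vv}{\mathbf v}
\newcommand{\pp}{\mathbf p}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf TRIDIAGONAL PAIRS OF PENCILS, ELLIPTIC CURVES,\\ AND THE EIGHT-VERTEX MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the classification of tridiagonal pairs to the elliptic level. A tridiagonal pair of pencils is obtained from a tridiagonal pair by replacing its two eigenvalue problems with generalized eigenvalue problems. The eigenspaces may have any dimension. We classify these pairs up to isomorphism when their eigenvalues and poles form matching arithmetic progressions on an elliptic curve, or any limit of such progressions. Over $\C$, one limit is the classification of tridiagonal pairs by Ito, Nomura, and Terwilliger. In the elliptic case we construct every pair from Baxter's eight-vertex model, by factoring an elliptic Drinfel'd polynomial. We also prove a partial converse. For large diameter, and under a nonvanishing condition, the eigenvalues of any pair lie on biquadratic curves, and if these curves are smooth then the pair is one of those classified.

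\medskip\noindent
{\bf AMS classification code:} Primary: 15A21; Secondary: 15A22, 17B37, 33E05, 82B23.
\end{abstract}

\section{Introduction}

This paper concerns a linear algebraic object that we call a tridiagonal pair of pencils. It consists of two diagonalizable pencils $A(x):V\to W$ and $A^*(y):W\to V$, each block tridiagonal with respect to the eigenspaces of the other (see Definition \ref{def:pair}). Its parameter array consists of a configuration of points in $\mathbb P^1$, called the grid, and a sequence of scalars, called the weights (see Definition \ref{def:array}). Our main result classifies the pairs whose grid is elliptic or a limit of elliptic grids (see Theorem \ref{thm:class}). We construct the pairs with an elliptic grid explicitly (see Theorem \ref{thm:constr}), and give conditions under which the grid must be elliptic (see Theorem \ref{thm:conv}).

\medskip
The background is a series of theorems in which a band condition on two linear transformations forces a hidden symmetry. Funk-Neubauer \cite{FN} classified the bidiagonal pairs by a parameter array, and constructed them from modules for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$. Bidiagonal pairs grew out of the study of tridiagonal pairs \cite{ITT}. The tridiagonal pairs with one-dimensional eigenspaces are the Leonard pairs, which correspond to the $q$-Racah polynomials and their limits \cite{Leo}. For eigenspaces of arbitrary dimension, Ito and Terwilliger obtained tridiagonal pairs from tensor products of $U_q(\widehat{\mathfrak{sl}}_2)$-modules \cite{ITrac,ITaug}. The classification was completed by Ito, Nomura, and Terwilliger \cite{INT}, using \cite{NTstr}. In all of this work the eigenvalues are trigonometric functions of the index, or limits of such functions.

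\medskip
The $q$-Racah polynomials are themselves limits of the elliptic $6j$-symbols \cite{FT}. Spiridonov and Zhedanov \cite{SZ} showed that these solve tridiagonal generalized eigenvalue problems. Rosengren \cite{Ros} obtained them as the transition matrix between two such problems for the Sklyanin algebra, in analogy with Leonard pairs. Recently Cramp\'e, Groenevelt, Labriet, Morey, Vinet, and Wagenaar \cite{trio} axiomatized this kind of structure under the name Leonard trio, and classified a subfamily related to Wilson's rational functions; see also \cite{Hahn}. These papers treat one-dimensional eigenspaces. To our knowledge, there has been no elliptic counterpart of the theory of tridiagonal pairs.

\medskip
We now comment on the proof. Its plan comes from \cite{INT,NTstr,NTshape}: bound a corner algebra by a spanning set of words, exhibit enough modules, and specialize. We obtain the spanning set from a short combinatorial lemma. It uses only the fact that a polynomial can be prescribed at as many points as it has coefficients, so it applies to every grid. The modules are built from the product vectors that Baxter introduced for the eight-vertex model, together with his pair propagation property \cite{Bax}. The polynomial that links the modules to the weights is modeled on the Drinfel'd polynomial of \cite{ITdrin}.

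\section{Tridiagonal pairs of pencils}

In this section we define our objects. All vector spaces are over $\C$, and $V,W$ have finite positive dimension. A {\it point} is a nonzero vector in $\C^2$. Two points are {\it distinct} if they are not proportional. Write $\br xy=x_1y_2-x_2y_1$.

A {\it pencil} from $V$ to $W$ is a linear map $x\mapsto A(x)$ from $\C^2$ to ${\rm Hom}(V,W)$. It is {\it diagonalizable} if there are direct sum decompositions $V=\sum_{j=0}^dV_j$ and $W=\sum_{j=0}^dW_j$ into nonzero subspaces, and distinct points $\theta_j$, such that
\[
A(x)=\sum_{j=0}^d\br x{\theta_j}\,e_j .
\]
Here $e_j$ maps $V_j$ bijectively onto $W_j$ and vanishes on the other summands. We call the $\theta_j$ the {\it eigenvalues} and the $V_j,W_j$ the {\it eigenspaces}. Write $V_{\le j}=V_0+\cdots+V_j$, and so on. An eigenspace whose index is out of range is zero.

\begin{definition}\rm\label{def:pair}
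A {\it tridiagonal pair of pencils} consists of pencils $A(x):V\to W$ and $A^*(y):W\to V$ that satisfy (i)--(iv).
\begin{enumerate}
\item[(i)] $A$ is diagonalizable, with data $\{\theta_j,V_j,W_j,e_j\}_{j=0}^d$, and $A^*$ is diagonalizable, with data $\{\theta^*_i,W^*_i,V^*_i,e^*_i\}_{i=0}^\delta$.
\item[(ii)] $A(x)V^*_i\subseteq W^*_{i-1}+W^*_i+W^*_{i+1}$ for all $x,i$. For $0\le i<\delta$ there are points $\alpha_i,\beta_i$, distinct from every $\theta_j$, with
\[
A(\alpha_i)V^*_{\le i}\subseteq W^*_{\le i},\qquad A(\beta_i)V^*_{>i}\subseteq W^*_{>i}.
\]
\item[(iii)] $A^*(y)W_j\subseteq V_{j-1}+V_j+V_{j+1}$ for all $y,j$. For $0\le j<d$ there are points $\alpha^*_j,\beta^*_j$, distinct from every $\theta^*_i$, with
\[
A^*(\alpha^*_j)W_{\le j}\subseteq V_{\le j},\qquad A^*(\beta^*_j)W_{>j}\subseteq V_{>j}.
\]
\item[(iv)] The only pairs of subspaces $(V',W')$ with $A(x)V'\subseteq W'$ and $A^*(y)W'\subseteq V'$ for all $x,y$ are $(0,0)$ and $(V,W)$.
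\end{enumerate}
\end{definition}

Thus each off-diagonal block is a linear form times a fixed map. This map is nonzero by (iv), so the points $\alpha_i,\beta_i,\alpha^*_j,\beta^*_j$ are unique up to scalars. We call them the {\it poles}. The definition is unchanged if we exchange $A$ and $A^*$, or reverse either ordering. We regard the orderings, and the vectors representing eigenvalues and poles, as fixed. An {\it isomorphism} is a pair of linear bijections $V\to V'$, $W\to W'$ that intertwines the pencils.

\begin{note}\rm\label{note:ex}
A tridiagonal pair $B,B^*$ in the sense of \cite{ITT} gives the example $W=V$, $A(x)=x_1B-x_2I$, $A^*(y)=y_1B^*-y_2I$, in which every pole is $(0,1)$. A Leonard trio $(X,\widetilde X,Z)$ of \cite{trio} with $Z$ invertible gives the pencils $A(x)=(x_1\widetilde X-x_2I)Z$ and $A^*(y)=y_1X-y_2I$. These form an example with one-dimensional eigenspaces, provided that no entry next to the diagonal in either tridiagonal pencil vanishes at an eigenvalue of that pencil.
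\end{note}

\begin{lemma}\label{lem:shape}
We have $d=\delta$. For $0\le i\le d$,
\[
V^*_{\le i}\cap V_{>i}=0,\qquad W^*_{\le i}\cap W_{>i}=0,
\]
and the spaces $V_i,V_{d-i},V^*_i,V^*_{d-i}$ have a common dimension $\rho_i$.
\end{lemma}

The proof is in Section 5. We call $d$ the {\it diameter}, and assume from now on that $d\ge1$.

\begin{definition}\rm\label{def:array}
A {\it grid} of diameter $d$ is a sequence of points
\[
G=\bigl(\{\theta_i,\theta^*_i\}_{i=0}^d;\ \{\alpha_i,\beta_i,\alpha^*_i,\beta^*_i\}_{i=0}^{d-1}\bigr)
\]
in which the $\theta_j$ are distinct from each other and from all $\alpha_i,\beta_i$, and likewise for the starred points. A tridiagonal pair of pencils has a grid in the evident way. Write
\[
A(x)^{-1}=\sum_j\frac{f_j}{\br x{\theta_j}},\qquad A^*(y)^{-1}=\sum_i\frac{f^*_i}{\br y{\theta^*_i}} .
\]
The {\it weights} of the pair are $w_j={\rm tr}(f_jf^*_0)$ for $0\le j\le d$. Its {\it parameter array} is $(G;w)$.
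\end{definition}

\section{Elliptic grids}

In this section we recall some facts about the Weierstrass functions $\sigma,\wp$ of a lattice $L\subset\C$. Write $[z]=\sigma(z)$ and $[a\pm b]=[a+b][a-b]$. The function $[z]$ is odd and vanishes exactly on $L$. Put
\[
\vv(z)=\sigma(z)^2\,(1,\wp(z)).
\]
This function is entire, even, and never zero. Every point is proportional to some $\vv(z)$. The addition formula reads
\begin{equation}\label{add}
\br{\vv(a)}{\vv(b)}=[a\pm b].
\end{equation}

\begin{definition}\rm\label{def:ell}
A grid is {\it elliptic} if there are a lattice $L$ and scalars $t,t^*,m,m^*$ with $m+m^*=1$ such that
\begin{equation}\label{grid}
\begin{aligned}
\theta_j&=\vv(t+j),&\alpha_i&=\vv(t^*+i+m),&\beta_i&=\vv(t^*+i+m^*),\\
\theta^*_i&=\vv(t^*+i),&\alpha^*_j&=\vv(t+j+m^*),&\beta^*_j&=\vv(t+j+m),
\end{aligned}
\end{equation}
up to invertible linear changes of the variables $x$ and $y$ and rescaling of individual points. A grid is {\it classical} if it is a limit of elliptic grids.
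\end{definition}

Letting one or both periods tend to infinity, we see that the grids (\ref{grid}) with $\vv(z)=(1,q^z+q^{-z})$ or $\vv(z)=(1,z^2)$ are classical.

\begin{definition}\rm\label{def:drin}
For the grid (\ref{grid}) and $w\in\C^{d+1}$, the {\it Drinfel'd polynomial} is
\[
P_w(\nu)=\sum_{j=0}^dw_j\prod_{r=j+1}^d\gamma(t^*+t+r)\prod_{r=0}^{j-1}\gamma(t^*-t-r),
\qquad \gamma(c)=\frac{[c\pm\nu]}{[c-m][c-m^*]}.
\]
\end{definition}

By (\ref{add}), $P_w$ is a form of degree $d$ in $\vv(\nu)$. Each factor in a denominator is a factor of some $\br{\alpha_0}{\theta_j}$ or $\br{\beta_0}{\theta_j}$, and so is nonzero.

\section{The main theorems}

In this section we state our three main results.

\begin{theorem}\label{thm:class}
Let $G$ be a classical grid of diameter $d$, and let $w\in\C^{d+1}$. There is a tridiagonal pair of pencils with parameter array $(G;w)$ if and only if the following hold.
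\begin{enumerate}
\item[\rm(i)] $w_0\ne0$ and $w_d\ne0$.
\item[\rm(ii)] $\displaystyle\sum_{j=0}^d\frac{w_j}{\br{\alpha_0}{\theta_j}}\ne0$ and $\displaystyle\sum_{j=0}^d\frac{w_j}{\br{\beta_0}{\theta_j}}\ne0$.
\end{enumerate}
In this case the pair is unique up to isomorphism, and $\rho_i\le\binom di$ for $0\le i\le d$. In particular $\rho_0=1$.
\end{theorem}

We call this the classification theorem.

\begin{note}\rm\label{note:INT}
Take $\vv(z)=(1,q^z+q^{-z})$ in (\ref{grid}) and let $q^m\to\infty$. All poles tend to $(0,1)$, and up to affine changes we obtain the eigenvalue sequences of $q$-Racah type. These are dense among the sequences allowed by the eigenvalue recurrence for tridiagonal pairs \cite[Theorem 11.1]{ITT}. Hence the grid of every tridiagonal pair over $\C$ is classical.

Conversely, suppose that all poles are $(0,1)$. Then $A(0,1)$ identifies $V$ with $W$ compatibly with both decompositions, and $A^*(0,1)A(0,1)$ is a scalar by irreducibility. So up to a scalar factor the pencils come from a tridiagonal pair. Given the eigenvalue recurrence, Theorem \ref{thm:class} therefore contains the complex case of the classification in \cite{INT}, the sharpness theorem of \cite{NTstr}, and the shape bound of \cite{NTshape}. Our proof does not use these results.
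\end{note}

To describe the construction we need Baxter's product vectors. Let $\tau\in\C$, $\mu\in\C^d$, and $\ep\in\{1,-1\}^d$. Define the {\it heights} $h_0=\tau$, $h_n=h_{n-1}-\ep_n/2$, and put
\[
\pp_\ep(\tau,\mu)=\vv(\mu_1+\ep_1h_0)\otimes\vv(\mu_2+\ep_2h_1)\otimes\cdots\otimes\vv(\mu_d+\ep_dh_{d-1}).
\]
Let $|\ep|$ be the number of entries $-1$ in $\ep$. For a scalar $c$, write $\mu+c=(\mu_1+c,\ldots,\mu_d+c)$.

\begin{theorem}\label{thm:constr}
Let $G$ be the grid {\rm(\ref{grid})}. Let $u_1,\ldots,u_d\in\C$ satisfy $[u_n\pm m][u_n\pm m^*]\ne0$. Put
\[
\tau=t+\tfrac d2,\quad\tau^*=t^*+\tfrac d2,\quad\mu_n=\tfrac12(u_n-m),\quad\mu^*_n=\tfrac12(u_n-m^*).
\]
\begin{enumerate}
\item[\rm(i)] On $V=W=(\C^2)^{\otimes d}$, the formulas
\begin{align*}
A(x)\,\pp_\ep(\tau,\mu)&=\br x{\theta_{|\ep|}}\,\pp_\ep(\tau,\mu+\hf),\\
A^*(y)\,\pp_\ep(\tau^*,\mu^*)&=\br y{\theta^*_{|\ep|}}\,\pp_\ep(\tau^*,\mu^*+\hf)
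\end{align*}
define pencils that satisfy Definition {\rm\ref{def:pair}(i)--(iii)} with grid $G$. Their weights satisfy
\begin{equation}\label{factor}
P_w(\nu)=\prod_{n=1}^d\frac{[u_n\pm\nu]}{[u_n+m][u_n+m^*]}.
\end{equation}
\item[\rm(ii)] Every tridiagonal pair of pencils with grid $G$ is isomorphic to a subquotient of such a pair, after multiplying $A$ by a nonzero scalar. The $\pm u_n$ are the zeros of its Drinfel'd polynomial.
\end{enumerate}
\end{theorem}

We call this the construction theorem.

The last theorem shows that elliptic grids arise from the axioms. Call a tridiagonal pair of pencils {\it transverse} if the pencils
\[
e_d\,e^*_i\,A(x)\,e^*_k\,e_0,\qquad e^*_d\,e_i\,A^*(y)\,e_k\,e^*_0
\]
are nonzero whenever $|i-k|=1$. Every Leonard pair is transverse. A {\it symmetric biquadratic} is a nonzero form $\Gamma(y,z)=\Gamma(z,y)$ of bidegree $(2,2)$.

\begin{theorem}\label{thm:conv}
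Consider a transverse tridiagonal pair of pencils with $d\ge150$. There are symmetric biquadratics $\Gamma,\Gamma^*$ such that
\[
\Gamma(\theta_i,\theta_{i+1})=0,\qquad\Gamma^*(\theta^*_i,\theta^*_{i+1})=0\qquad(0\le i<d).
\]
If they define smooth curves in $\mathbb P^1\times\mathbb P^1$, then the grid is elliptic.
\end{theorem}

We call this the converse theorem. It is only a partial converse: we do not prove that every pair of large diameter has a classical grid. We have not tried to optimize the number $150$.

\section{Preliminaries}

In this section we prove Lemma \ref{lem:shape}, and rewrite Definition \ref{def:pair} in terms of modules. The first argument adapts \cite[Section 4]{ITT}.

\medskip\noindent
{\it Proof of Lemma \ref{lem:shape}:} Put $V(i,j)=V^*_{\le i}\cap V_{\ge j}$, and define $W(i,j)$ similarly. For $0\le i\le\delta$ and $1\le j\le d$,
\begin{align*}
A(\theta_j)V(i,j)&\subseteq W(i+1,j+1),&A(\alpha_i)V(i,j)&\subseteq W(i,j),\\
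A^*(\theta^*_i)W(i,j)&\subseteq V(i-1,j-1),&A^*(\beta^*_{j-1})W(i,j)&\subseteq V(i,j),
\end{align*}
where $\alpha_\delta$ is any point that is not an eigenvalue of $A$. The two points in each line span $\C^2$. So the sums $\sum_iV(i,i+1)$ and $\sum_iW(i,i+1)$ form an invariant pair. The first lies in $V_{\ge1}$, so both are zero. In particular $V_{\ge\delta+1}=V(\delta,\delta+1)=0$, so $d\le\delta$. Also $\dim V^*_{\le i}\le\dim V_{\le i}$. Exchanging $A,A^*$ gives the opposite inequalities. Reversing one ordering gives the remaining claim.
\epf

Let $T$ be the algebra with generators $e_j^{PQ}$, $e_j^{*PQ}$, where $0\le j\le d$ and $P,Q$ range over the two symbols $V,W$. The relations are
\begin{gather*}
e_j^{PQ}e_k^{Q'R}=\delta_{jk}\delta_{QQ'}e_j^{PR},\qquad
e_j^{*PQ}e_k^{*Q'R}=\delta_{jk}\delta_{QQ'}e_j^{*PR},\\
\sum_je_j^{PP}=\sum_je_j^{*PP},\qquad\sum_j(e_j^{VV}+e_j^{WW})=1.
\end{gather*}
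A $T$-module is a direct sum $V\oplus W$ on which $e_j^{PQ}$ and $e_j^{*PQ}$ map $Q$ to $P$. Given a grid $G$, put
\[
A(x)=\sum_j\br x{\theta_j}e_j^{WV},\qquad A^*(y)=\sum_i\br y{\theta^*_i}e_i^{*VW}.
\]
By a {\it $G$-module} we mean a finite-dimensional $T$-module on which the inclusions in Definition \ref{def:pair}(ii),(iii) hold. Here we allow eigenspaces to be zero. A pair with grid $G$ is a $G$-module, with $e_j^{WV}=e_j$, $e_j^{VW}=f_j$, $e_i^{*VW}=e_i^*$, and $e_i^{*WV}=f^*_i$.

The submodules are exactly the invariant pairs of Definition \ref{def:pair}(iv). Indeed, an invariant pair has $\dim V'=\dim W'$. So it is invariant under each $A(x)^{-1}$, hence under $e_j^{VW}$. Multiplying by $A(x)$ gives invariance under all $e_j^{PQ}$. The same holds with stars.

\begin{lemma}\label{lem:rel}
Fix $P,Q$ and $0\le i,k\le d$ with $r=|i-k|\ge1$. There are nonzero scalars $\kappa_0,\ldots,\kappa_d$, depending continuously on $G$, such that on every $G$-module
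\[
\sum_{j=0}^d\kappa_j\,p(\theta_j)\;e_k^{*PP}e_j^{PQ}e_i^{*QQ}=0
\]
for all binary forms $p$ of degree $r-1$. The same holds with the starred and unstarred objects exchanged.
\end{lemma}

\pf Suppose $i<k$. We have $A(\alpha_h)^{-1}W^*_{\le h}=V^*_{\le h}$ and $A(x)V^*_{\le h}\subseteq W^*_{\le h+1}$. So the product
\[
A(\alpha_{k-1})^{-1}A(x_{r-1})A(\alpha_{k-2})^{-1}\cdots A(x_1)A(\alpha_i)^{-1}
=\sum_j\frac{\prod_{s=1}^{r-1}\br{x_s}{\theta_j}}{\prod_{h=i}^{k-1}\br{\alpha_h}{\theta_j}}\,e_j^{VW}
\]
maps $W^*_{\le i}$ into $V^*_{<k}$. This proves the case $PQ=VW$. If $P=W$, multiply on the left by $A(\alpha_{k-1})$. If $Q=V$, multiply on the right by $A(\alpha_i)$. For $i>k$, reverse the ordering and use the $\beta_h$.
\epf

Put $\pi=e_0^{*VV}$, the projection onto $V^*_0$. Consider the elements
\[
g_j^{PQ}=e_0^{*VP}e_j^{PQ}e_0^{*QV},\qquad g_j=g_j^{VW}
\]
of $\pi T\pi$ as operators on $V^*_0$. The trace of $g_j$ is the weight $w_j$.

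\begin{lemma}\label{lem:loops}
On a $G$-module, the operators $a=\sum_jg_j/\br{\alpha_0}{\theta_j}$ and $b=\sum_jg_j/\br{\beta_0}{\theta_j}$ are invertible on $V_0^*$. Moreover
\[
g_j^{PV}=\frac{g_j^{PW}a^{-1}}{\br{\alpha_0}{\theta_j}},\qquad
g_j^{WQ}=\frac{b^{-1}g_j^{VQ}}{\br{\beta_0}{\theta_j}}.
\]
\end{lemma}

\pf The map $A(\alpha_0)^{-1}$ sends $W_0^*$ onto $V^*_0$. So $A(\alpha_0)^{-1}e_0^{*WV}=a$, and $a$ is invertible. Multiply this equation on the left by $e_0^{*VP}e_j^{PV}$ to get the first formula. The map $\pi A(\beta_0)^{-1}$ has image $V^*_0$ and vanishes on $W^*_{>0}$. So it equals $b\,e_0^{*VW}$, and $b$ is invertible. Multiply on the right by $e_j^{WQ}e_0^{*QV}$ to get the second formula.
\epf

\section{The algebra $\pi T\pi$}

In this section we show that the $g_j^{PQ}$ generate the action of $\pi T\pi$, with coefficients that vary continuously with the grid. We begin with the combinatorics.

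\begin{definition}\rm
Let $S$ be a finite nonempty set of integer sequences $(j_0,j_1,\ldots,j_N)$, all with the same $j_0$ and the same $j_N$. We call $S$ {\it rich} if for each member of $S$ and each $0<p<N$, at least $|j_{p-1}-j_{p+1}|+1$ members of $S$ agree with it outside position $p$. We call a rich set {\it forbidden} if $N\ge2$, all entries lie in the closed interval with ends $j_0,j_N$, and the value $j_N$ occurs only in position $N$.
\end{definition}

Fix a member of a rich set and positions $p<q$. Take the members that agree with it in all positions $\le p$ and $\ge q$, and restrict them to $[p,q]$. The result is rich. We call it a {\it window} on $[p,q]$.

\begin{lemma}\label{lem:forb}
There is no forbidden set.
\end{lemma}

\pf Take a forbidden set $S$ with $N$ minimal. After a translation and a change of sign, $j_0=0$ and $j_N=l>0$. The interior entries lie in $[0,l-1]$.

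If $N=2$, the middle entry takes at least $l+1$ values, which is impossible. If $N=3$, let $J$ and $K$ be the sets of values in positions $1$ and $2$. Richness gives
\[
|J|\ge\max K+1\ge|K|,\qquad|K|\ge l-\min J+1\ge|J|+1,
\]
a contradiction.

Now let $N\ge4$. Let $M$ be the largest interior entry in $S$, and let $q$ be the first interior position in which it occurs in any member. If $q\ge2$, a window on $[0,q]$ ending in $M$ is forbidden. So $q=1$. Keep only the members with $j_1=M$. Among these, let $M'$ be the smallest entry in positions $1,\ldots,N-1$, and let $q'$ be the first of these positions in which it occurs. If $q'\le N-2$, a window on $[q',N]$ starting with $M'$ is forbidden. If $q'=N-1$, a window on $[1,N-1]$ from $M$ to $M'$ is forbidden. Both cases contradict minimality.
\epf

Call a sequence {\it standard} if it has the form $(0,a_1,0,a_2,\ldots,0,a_n,0)$ with $a_1\ge a_2\ge\cdots\ge a_n$.

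\begin{lemma}\label{lem:std}
A rich set with nonnegative entries, $N=2n$, and $j_0=j_N=0$ contains a standard sequence.
\end{lemma}

\pf Let $M$ be the largest entry. We may assume $M>0$. By Lemma \ref{lem:forb}, the first position in which $M$ occurs is $1$. Keep the members with $j_1=M$. By Lemma \ref{lem:forb} again, the first later position in which $0$ occurs is $2$. Keep the members with $j_2=0$, and apply induction to the window on $[2,N]$. Its entries are at most $M$.
\epf

The algebra $\pi T\pi$ is spanned by the {\it words}
\begin{equation}\label{word}
e_0^*\,e_{j_1}e^*_{j_2}e_{j_3}\cdots e_{j_{2n-1}}e^*_0\qquad(n\ge1),
\end{equation}
where the suppressed superscripts are composable, and begin and end with $V$. Since $e_0^{*PQ}=e_0^{*PV}e_0^{*VQ}$, a word with a standard index sequence is a product of elements $g_j^{PQ}$.

\begin{lemma}\label{lem:span}
Fix $n$ and the superscripts in {\rm(\ref{word})}. On every $G$-module, each word acts as a linear combination of the standard words with the same $n$ and superscripts. The coefficients can be chosen independent of the module and continuous in $G$.
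\end{lemma}

\pf Consider scalar arrays $X(j_1,\ldots,j_{2n-1})$. At each position, and for each choice of the other indices, impose the linear relations of Lemma \ref{lem:rel}. Every matrix coefficient of the words on a $G$-module is such an array.

A form of degree $r-1$ can be prescribed at any $r$ distinct points. So a nonzero vector satisfying the relations of Lemma \ref{lem:rel} has at least $r+1$ nonzero entries. Hence the support of a nonzero solution $X$ is rich, and by Lemma \ref{lem:std} it contains a standard sequence.

Let $\Lambda_G$ be the linear map that sends an arbitrary array to the list of its standard entries together with the left-hand sides of all the relations. We have shown that $\Lambda_G$ is injective. It depends continuously on $G$, and so does its left inverse $(\overline\Lambda_G^{\,t}\Lambda_G)^{-1}\overline\Lambda_G^{\,t}$. This left inverse supplies the coefficients.
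\epf

\begin{corollary}\label{cor:chi}
For each $s\in T$ there is a function $\chi_{G,w}(s)$, continuous on the set of $(G,w)$ satisfying Theorem {\rm\ref{thm:class}(ii)}, with the following property. On every $G$-module with $\dim V^*_0=1$ and weights $w$, we have $\pi s\pi=\chi_{G,w}(s)\,\pi$.
\end{corollary}

\pf Combine Lemmas \ref{lem:loops} and \ref{lem:span}.
\epf

\section{The proof of the construction}

In this section we prove Theorem \ref{thm:constr}(i). Part (ii) is proved in Section 8.

By a {\it flag} on a space $U$ we mean an increasing sequence $F=\{F_k\}_{k\in\mathbb Z}$ of subspaces. For $z\in\C$, define flags $F\diamond z$ on $U\otimes\C^2$ and $F^+$ on $U$ by
\[
(F\diamond z)_k=F_k\otimes\vv(z+k)+F_{k-1}\otimes\C^2,\qquad F^+_k=F_{k+1}.
\]
Observe that $F^+\diamond(z+1)=(F\diamond z)^+$. A linear map {\it carries $F$ into $F'$} if it maps $F_k$ into $F'_k$ for all $k$.

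The map in the next lemma is a form of the eight-vertex $R$-matrix, and (\ref{prop}) is pair propagation \cite{Bax}.

\begin{lemma}\label{lem:R}
Suppose $2c\notin L$. There is a linear map $R_c$ on $\C^2\otimes\C^2$ such that for all $z$,
\begin{equation}\label{prop}
R_c\bigl(\vv(z)\otimes\vv(z+c)\bigr)=\vv(z+c+\hf)\otimes\vv(z-\hf).
\end{equation}
For every flag $F$, the map $1\otimes R_c$ carries $F\diamond z\diamond(z+c)$ into $F\diamond(z+c+\hf)\diamond(z-\hf)$.
\end{lemma}

\pf On each side of (\ref{prop}) the two arguments have sum $2z+c$. So the coordinates of both tensors lie in the same four-dimensional space of theta functions of $z$. The four coordinates on the left are linearly independent. Otherwise $\wp(z+c)$ would be a M\"obius function of $\wp(z)$, hence even, which forces $2c\in L$. Therefore $R_c$ exists.

Give $\C^2\otimes\C^2$ the product bilinear form. We claim that for all $\xi$,
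\begin{equation}\label{dual}
\br{R_c\xi}{\vv(z+c-\hf)\otimes\vv(z-\hf)}=\br\xi{\vv(z-1)\otimes\vv(z+c)}.
\end{equation}
It suffices to take $\xi=\vv(z')\otimes\vv(z'+c)$. By (\ref{add}), both sides then equal
\[
[z'+z+2c]\,[z'-z+1]\,[z'+z-1]\,[z'-z].
\]
Now the $k$th term of $F\diamond z\diamond z''$ is the sum of the three spaces
\begin{gather*}
F_k\otimes\vv(z+k)\otimes\vv(z''+k),\qquad
F_{k-1}\otimes\bigl(\vv(z+k-1)\otimes\vv(z''+k)\bigr)^\perp,\\
F_{k-2}\otimes\C^2\otimes\C^2 .
\end{gather*}
Apply (\ref{prop}) to the first and (\ref{dual}) to the second, with $z+k$ in place of $z$.
\epf

\noindent
{\it Proof of Theorem \ref{thm:constr}(i):} We proceed in four steps. We use product vectors of every length $n\le d$.

\medskip\noindent
Step 1: the pencils are defined and diagonalizable. We have
\[
\br{\vv(\mu_n+h_{n-1})}{\vv(\mu_n-h_{n-1})}=[2\mu_n][2h_{n-1}].
\]
For the starting height $\tau$ we have $2h_{n-1}=2t+r$ with $1\le r\le2d-1$. So $[2h_{n-1}]\neq0$, because the $\theta_j$ are distinct. The same holds for $\tau^*$. The numbers $2\mu_n$, $2\mu_n+1$, $2\mu^*_n$, $2\mu^*_n+1$ equal $u_n-m$, $u_n+m^*$, $u_n-m^*$, $u_n+m$, and so are not in $L$. By induction on the length, each of the four families of product vectors in the theorem is a basis. Hence Definition \ref{def:pair}(i) holds, with eigenspaces of dimension $\binom di$.

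\medskip\noindent
Step 2: a second formula for $A$. Define $\mathsf A_n:(\C^2)^{\otimes n}\to(\C^2)^{\otimes n}\otimes\C^2$ by
\[
\mathsf A_0(1)=\vv(\tau),\qquad\mathsf A_n=(1\otimes R_{\mu_n})(\mathsf A_{n-1}\otimes1).
\]
Use (\ref{prop}) with $z=\ep_nh_{n-1}$, and recall that $\vv$ is even. By induction,
\[
\mathsf A_n\,\pp_\ep(\tau,\mu)=\pp_\ep(\tau,\mu+\hf)\otimes\vv(h_n).
\]
Since $h_d=t+|\ep|$, we obtain $A(x)$ from $\mathsf A_d$ by applying $\br x{\cdot\,}$ to the last factor.

\medskip\noindent
Step 3: the band conditions. Let $\kappa=\pm\tau^*$. On $(\C^2)^{\otimes n}$, let $F^n_k$ be the span of the $\pp_\ep(\kappa,\mu^*+\hf)$ with $|\ep|\le k$. Let $H^n_k$ be the span of the $\pp_\ep(\kappa,\mu^*)$ with $|\ep|\le k$. Put $z_n=\kappa+m-n/2$. Since $\mu^*+\hf=\mu+m$, Step 1 gives
\[
F^{n+1}=F^n\diamond(z_n+\mu_{n+1}),\qquad H^{n+1}=H^n\diamond(z_n+\mu_{n+1}-\hf).
\]
We claim that $\mathsf A_n$ carries $F^n$ into $(H^n)^+\diamond z_n$. This is clear for $n=0$. If it holds for $n$, then $\mathsf A_n\otimes1$ carries $F^{n+1}$ into $(H^n)^+\diamond z_n\diamond(z_n+\mu_{n+1})$. By Lemma \ref{lem:R}, $\mathsf A_{n+1}$ carries $F^{n+1}$ into
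\[
(H^n)^+\diamond(z_n+\mu_{n+1}+\hf)\diamond(z_n-\hf)=(H^{n+1})^+\diamond z_{n+1}.
\]
This proves the claim. For $n=d$ it gives
\[
A(x)F^d_k\subseteq H^d_{k+1},\qquad A(\vv(z_d+k))F^d_k\subseteq H^d_k.
\]
For $\kappa=\tau^*$ we have $F^d_k=V^*_{\le k}$, $H^d_k=W^*_{\le k}$, and $\vv(z_d+k)=\alpha_k$. For $\kappa=-\tau^*$, use $\pp_\ep(-\tau^*,\cdot)=\pp_{-\ep}(\tau^*,\cdot)$. We get $F^d_k=V^*_{\ge d-k}$, $H^d_k=W^*_{\ge d-k}$, and $\vv(z_d+k)=\beta_{d-k-1}$. This proves Definition \ref{def:pair}(ii). Exchanging the starred and unstarred data proves (iii).

\medskip\noindent
Step 4: the weights. Let $k_n=\tau^*-n/2$. The space $V^*_0$ is spanned by $\bigotimes_n\vv(\mu_n+m+k_{n-1})$. The map $f_0^*$ sends this vector to $\bigotimes_n\vv(\mu_n+m-\hf+k_{n-1})$. The coordinate along $V^*_0$ is the functional
\[
\bigotimes_n\frac{\br{\,\cdot\,}{\vv(\mu_n+m-k_{n-1})}}{[u_n+m][2k_{n-1}]};
\]
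indeed, it kills every other starred basis vector at the first position where $\ep_n=-1$.

To compute $w_j$, expand the second vector in the basis $\pp_\ep(\tau,\mu+\hf)$ one factor at a time, apply $f_j$, and apply the functional. By (\ref{add}), $w_j$ is a sum over the $\ep$ with $|\ep|=j$ of a product over $n$. With $u=u_n$, $k=k_{n-1}$, and $h=\ep_nh_{n-1}$, the $n$th factor is
\[
\frac{[u+k-h][k+h-m^*]}{[u+m^*][2h]}\cdot\frac{[u-k+h][k+h-m]}{[u+m][2k]}.
\]
Multiplied by $\gamma(k+h)$, this becomes
\begin{equation}\label{step}
\frac1{[u+m][u+m^*]}\cdot\frac{[u\pm(k-h)]\,[(k+h)\pm\nu]}{[(k+h)\pm(k-h)]}.
\end{equation}
Expand $\vv(u)$ in the basis $\vv(k+h),\vv(k-h)$ and pair with $\vv(\nu)$. This shows that the sum of (\ref{step}) over $\ep_n=\pm1$ is $[u\pm\nu]/([u+m][u+m^*])$.

A step with $\ep_n=1$ lowers $k_n+h_n$ by $1$ and fixes $k_n-h_n$. A step with $\ep_n=-1$ lowers $k_n-h_n$ by $1$ and fixes $k_n+h_n$. The initial values are $t^*+t+d$ and $t^*-t$. Hence $\prod_n\gamma(k_{n-1}+\ep_nh_{n-1})$ depends only on $j=|\ep|$, and it is the coefficient of $w_j$ in $P_w$. Summing over $\ep_d,\ep_{d-1},\ldots,\ep_1$ in turn gives (\ref{factor}).
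\epf

\begin{corollary}\label{cor:enough}
Let $G$ be elliptic, and let $w$ satisfy Theorem {\rm\ref{thm:class}(ii)}. There is a $G$-module with weights $w$ and $\dim V^*_i=\binom di$. For the grid {\rm(\ref{grid})}, it is given by Theorem {\rm\ref{thm:constr}(i)} with $A$ multiplied by a nonzero scalar.
\end{corollary}

\pf The changes of variables and rescalings in Definition \ref{def:ell} multiply the weights by fixed nonzero constants and preserve condition (ii). So assume (\ref{grid}).

The products (\ref{factor}) span the forms of degree $d$. So the linear map $w\mapsto P_w$ is surjective, hence bijective. At $\nu=m$ we have $\gamma(c)=[c+m]/[c+m-1]$. The products in $P_w$ telescope, and
\[
P_w(m)=[t^*+t+d+m]\,[t^*-t+m]\sum_j\frac{w_j}{\br{\alpha_0}{\theta_j}}.
\]
The two factors in front are nonzero, being factors of $\br{\alpha_0}{\theta_d}$ and $\br{\alpha_0}{\theta_0}$. The same formula holds with $m^*,\beta_0$ in place of $m,\alpha_0$. So condition (ii) says that $P_w(m)P_w(m^*)\ne0$.

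Factor $P_w(\nu)=c\prod_n[u_n\pm\nu]$. Then the $u_n$ satisfy the hypothesis of Theorem \ref{thm:constr}. By (\ref{factor}), the resulting pencils have weights proportional to $w$. Multiplying $A$ by a scalar divides the weights by that scalar.
\epf

\section{The proof of the classification theorem}

In this section we prove Theorem \ref{thm:class} and Theorem \ref{thm:constr}(ii).

\begin{lemma}\label{lem:comm}
If $G$ is classical, then $g_0,\ldots,g_d$ commute on every $G$-module.
\end{lemma}

\pf By Lemma \ref{lem:span} there are continuous functions $c^{kl}_{ij}(G)$ such that on every $G$-module,
\[
g_ig_j=\sum_{k\ge l}c_{ij}^{kl}(G)\,g_kg_l .
\]
Let $G$ be elliptic. By Corollary \ref{cor:enough}, $w_iw_j=\sum_{k\ge l}c_{ij}^{kl}(G)w_kw_l$ for all $w$ outside two hyperplanes. So $c^{kl}_{ij}(G)$ is $1$ if $\{k,l\}=\{i,j\}$, and $0$ otherwise. By continuity this also holds for classical $G$.
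\epf

\noindent
{\it Proof of Theorem \ref{thm:class}:}

\noindent$(\Longrightarrow)$: A pair with grid $G$ is an irreducible $T$-module. So $V^*_0$ is an irreducible $\pi T\pi$-module. By Lemmas \ref{lem:loops}, \ref{lem:span}, and \ref{lem:comm}, the algebra $\pi T\pi$ acts commutatively. Hence $\dim V_0^*=1$, and $g_j$ is the scalar $w_j$. Lemma \ref{lem:loops} gives (ii).

By Lemma \ref{lem:shape} and its dual, $W^*_0\cap W_{>0}=0$ and $V_0\cap V^*_{>0}=0$. So $g_0=\pi f_0f^*_0$ is injective on $V^*_0$, and $w_0\ne0$. Reversing the ordering of the $\theta_j$ gives $w_d\ne0$.

\medskip\noindent
Uniqueness: Let $\xi$ span $V^*_0$, and put $\chi=\chi_{G,w}$. By irreducibility, an element $s\in T$ kills $\xi$ if and only if $\pi Ts\xi=0$. So the module is isomorphic to $T/N$, where
\[
N=\{s\in T:\chi(Ts)=0\}.
\]
By Corollary \ref{cor:chi}, this depends only on $(G;w)$.

\medskip\noindent
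$(\Longleftarrow)$: Choose elliptic grids $G_k\to G$. We may assume that $(G_k,w)$ satisfies (ii). Let $M_k$ be the $G_k$-module with weights $w$ from Corollary \ref{cor:enough}. By Corollary \ref{cor:chi}, the linear functionals $\chi_k=\chi_{G_k,w}$ converge pointwise to $\chi=\chi_{G,w}$. So $\chi$ is linear, and
\begin{equation}\label{mult}
\chi(1)=1,\qquad\chi(s\pi s')=\chi(s)\chi(s'),\qquad\chi(g_j)=w_j .
\end{equation}
Define $N$ as above. Put $M=T/N$, and let $\xi\neq0$ be the image of $1$.

The dimension of $e_i^{*PP}M$ is the rank of the bilinear form $(s,s')\mapsto\chi(se_i^{*PP}s')$. For $\chi_k$ this rank is at most $\binom di$, and the vanishing of minors passes to the limit. So $M$ is finite-dimensional and $\dim V^*_i\le\binom di$.

Each inclusion in Definition \ref{def:pair}(ii),(iii) says that certain elements $r(G)\in T$ act as zero. These elements vary continuously with $G$ in a finite-dimensional subspace of $T$. We have $\chi_k(T\,r(G_k)\,T)=0$, so $\chi(T\,r(G)\,T)=0$. Thus $M$ is a $G$-module.

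By (\ref{mult}), $\pi s\xi=\chi(s)\xi$ for $s\in T$. So $V^*_0=\C\xi$, and the weights of $M$ are $w$. By the definition of $N$, every nonzero submodule contains $\xi$. So $M$ is irreducible.

It remains to show that no eigenspace is zero. By (i), $V_0$ and $V_d$ are nonzero. If $V_j=0$ with $0<j<d$, then $(V_{<j},W_{<j})$ is a proper nonzero invariant pair. So all $V_j$ are nonzero. For the same reason, the nonzero $V^*_i$ are $V^*_0,\ldots,V^*_\delta$ for some $\delta$. Thus $M$ is a tridiagonal pair of pencils, and $\delta=d$ by Lemma \ref{lem:shape}.
\epf

\noindent
{\it Proof of Theorem \ref{thm:constr}(ii):} Let the pair have weights $w$. Take the module with these weights from Corollary \ref{cor:enough}, and let $\xi$ span its subspace $V_0^*$. The annihilator of $\xi$ lies in $N$. So $T/N$ is a quotient of the submodule $T\xi$.
\epf

\begin{note}\rm
The $\rho_i$ are ranks of forms that vary continuously with $(G;w)$, so they are lower semicontinuous. There are tridiagonal pairs with $\rho_i=\binom di$ for all $i$ \cite{ITaug}. By Note \ref{note:INT}, the bound in Theorem \ref{thm:class} is therefore attained on a nonempty open set of elliptic parameter arrays. On that set the pencils of Theorem \ref{thm:constr}(i) are themselves irreducible. In the same way, starting from a Leonard pair, transversality holds on a nonempty open set of elliptic parameter arrays.
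\end{note}

\section{The proof of the converse theorem}

In this section we prove Theorem \ref{thm:conv}. Throughout, the pair is transverse and $d\ge150$. We identify proportional points. Let $\Sigma\subset\mathbb P^1\times\mathbb P^1$ consist of the $2d$ points $(y,z)=(\theta^*_i,\theta^*_k)$ with $|i-k|=1$. Put $a_n(y)=\prod_{h<n}\br{\alpha^*_h}y$.

\begin{lemma}\label{lem:CB}
There are nonzero linear forms $x\mapsto X(x;y,z)$, indexed by $(y,z)\in\Sigma$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $X(\,\cdot\,;\theta^*_{i+1},\theta^*_i)$ vanishes at $\alpha_i$, and $X(\,\cdot\,;\theta^*_i,\theta^*_{i+1})$ vanishes at $\beta_i$.
\item[\rm(ii)] For $1\le n\le d-1$, the function $\omega_n=X(\theta_n;y,z)\,a_n(y)/a_n(z)$ has no zero on $\Sigma$. It satisfies $\sum_\Sigma\omega_nF=0$ for all forms $F$ of bidegree $(d-n-1,n-1)$.
\end{enumerate}
\end{lemma}

\pf Take a generic vector $\xi$ and functional $\phi$, and put $X_{ik}(x)=\phi(e_de^*_iA(x)e^*_ke_0\xi)$. This is zero for $|i-k|>1$, and is a nonzero form for $|i-k|=1$. Let $p,p'$ be forms of degrees $n$, $d-n$. The dual of the proof of Lemma \ref{lem:rel} gives
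\[
\sum_k\frac{p\,a_1}{a_n}(\theta^*_k)\,e^*_k:\ W_0\to V_{\le n},\qquad
\sum_i\frac{p'a_n}{a_{d-1}}(\theta^*_i)\,e^*_i:\ W_{<n}\to V_{<d}.
\]
Also $A(\theta_n)V_{\le n}\subseteq W_{<n}$ and $e_dV_{<d}=0$. So the matrix with entries
\[
X_{ik}(\theta_n)\,\frac{a_1(z)\,a_n(y)}{a_{d-1}(y)\,a_n(z)},\qquad(y,z)=(\theta_i^*,\theta_k^*),
\]
annihilates all forms of bidegree $(d-n,n)$. Apply this to $\br yzF$, and put $X=X_{ik}\br yz\,a_1(z)/a_{d-1}(y)$.
\epf

\begin{lemma}\label{lem:curve}
Some symmetric biquadratic $\Gamma^*$ vanishes on $\Sigma$.
\end{lemma}

\pf Let $F$ have bidegree $(7,2)$, and let $\ell$ be a generic linear form. Consider the two functions on $\{\theta^*_i\}_{i=0}^d$ given by
\[
y\mapsto\sum_z\omega_3F,\qquad y\mapsto\sum_z\omega_4F\,\ell(z),
\]
where the sums are over the $z$ with $(y,z)\in\Sigma$. By Lemma \ref{lem:CB} they annihilate the forms in $y$ of degrees $d-11$ and $d-12$. So they lie in fixed spaces of dimensions $11$ and $12$. As $F$ has $24$ coefficients, both functions vanish for some $F\ne0$. Each sum has at most two terms and $\ell$ is generic, so $F$ vanishes on $\Sigma$.

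The form $F(z,y)$ also vanishes on $\Sigma$. Let $\Gamma^*$ be the greatest common divisor of $F(y,z)$ and $F(z,y)$. It has bidegree at most $(2,2)$, and is symmetric or antisymmetric. The two cofactors have at most $7^2+2^2=53$ common zeros. So $\Gamma^*$ is nonzero on at most $53$ points of $\Sigma$. If there were such a point, some multiple of $\Gamma^*$ of bidegree $(d-5,3)$ would be nonzero at that point of $\Sigma$ and no other. This contradicts Lemma \ref{lem:CB} with $n=4$. So $\Gamma^*$ vanishes on $\Sigma$.

A form of bidegree at most $(2,1)$ that vanishes on $\Sigma$ is zero, since it vanishes on each line $y=\theta^*_i$ with $0<i<d$. So $\Gamma^*$ has bidegree $(2,2)$ and is not divisible by $\br yz$. In particular it is symmetric.
\epf

By duality we also obtain $\Gamma$. From now on assume that the curves $C^*,C$ defined by $\Gamma^*,\Gamma$ are smooth. We recall the classical parametrization of such a curve. It has genus one, and each projection has degree two. The exchange of coordinates has fixed points, so it is a reflection. Hence, for a suitable lattice and after a linear change of variable, the curve is
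\begin{equation}\label{param}
p\mapsto(\vv(p+1),\vv(p)).
\end{equation}
The two neighbors of $\vv(p)$ on the curve are $\vv(p\pm1)$. So the eigenvalues are the values of $\vv$ on an arithmetic progression with step $1$. Since they are distinct, the lattice contains none of $1,2,\ldots,d$.

\begin{lemma}\label{lem:phi}
There is a morphism $\varphi:C^*\to\mathbb P^1$ with $2\le\deg\varphi\le6$ such that
\[
\varphi(\theta^*_{i+1},\theta^*_i)=\alpha_i,\qquad\varphi(\theta^*_i,\theta^*_{i+1})=\beta_i\qquad(0\le i<d).
\]
Moreover, for at least $29$ values of $n$, the point $(\alpha^*_n,\alpha^*_{n-1})$ lies on $C^*$ and $\varphi$ maps it to $\theta_n$.
\end{lemma}

\pf Let $2\le n\le d-2$. The line bundle $\mathcal M_n=\mathcal O(d-n-1,n-1)$ on $C^*$ has degree $2d-4$. Both entries of the bidegree are positive, so all its sections are restrictions of forms. By Lemma \ref{lem:CB} and Serre duality, $\omega_n$ is the list of residues along $\Sigma$ of a section $J_n$ of $K_{C^*}\otimes\mathcal M_n^{-1}(\Sigma)$. This bundle has degree $4$.

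The $H_n=J_na_n(z)/a_n(y)$ are meromorphic sections of a single line bundle, with residues $X(\theta_n;y,z)$. A linear relation among $\theta_n,\theta_{n+1},\theta_{n+2}$ gives the same relation among $H_n,H_{n+1},H_{n+2}$. Indeed, the corresponding combination, multiplied by $a_{n+2}(y)/a_n(z)$, is a holomorphic section of a bundle of degree $8$ with $2d$ zeros. So $H_n=H(\theta_n)$, where $H(x)$ is linear in $x$.

Let $\varphi$ be the morphism that assigns to a point of $C^*$ the zero of $x\mapsto H(x)$. It has the stated values on $\Sigma$. Let $\Theta_n,Y_n,Z_n$ be the divisors $\varphi=\theta_n$, $y=\alpha^*_n$, $z=\alpha^*_n$. Then
\[
{\rm div}\,J_n=D_n+\Theta_n,\qquad D_{n+1}=D_n+Y_n-Z_n,\qquad\deg D_n=4-\deg\varphi,
\]
where the first equation defines $D_n$. The divisor $D_n+Y_n=D_{n+1}+Z_n$ is bounded below by both $-\Theta_n$ and $-\Theta_{n+1}$. These have disjoint supports, so
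\begin{equation}\label{eff}
D_n+Y_n=D_{n+1}+Z_n\ge0\qquad(2\le n\le d-3).
\end{equation}
In particular $\deg\varphi\le6$. Suppose that $3\le n\le d-3$ and $D_n$ has a negative coefficient at some point. By (\ref{eff}) this point lies in $\Theta_n$, $Y_n$, and $Z_{n-1}$. So it equals $(\alpha^*_n,\alpha^*_{n-1})$ and maps to $\theta_n$. It remains to find enough such $n$.

Use the coordinate (\ref{param}), and write $\alpha^*_n=\vv(u)$. Then
\[
Y_n-Z_n=(u-1)+(-u-1)-(u)-(-u).
\]
Consider a run of consecutive effective $D_n$, of degree $r\le4$, and label their points $b_1,\ldots,b_r$. If there is no cancellation in $Y_n-Z_n$, the step lowers two points with $b_k+b_l\equiv0$ by $1$ each. If there is a cancellation, the step lowers one point with $b_k+b_k\equiv1$ by $2$. So each step uses a pair $k\le l$ for which $b_k+b_l$ has a prescribed value, and strictly lowers this sum. No step lowers such a sum by more than $4$, and none raises it. The lattice contains none of $1,\ldots,40$, so no pair is used twice within $11$ steps. Hence a run has at most $r(r+1)/2$ steps.

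If $\varphi$ were constant, all $D_n$ would be effective. So $\deg\varphi\ge2$, and $r\le2$. Therefore at most four consecutive $D_n$ are effective. Among the $d-5\ge145$ values $3\le n\le d-3$, at least $29$ give a $D_n$ that is not effective.
\epf

\noindent
{\it Proof of Theorem \ref{thm:conv}:} Lemma \ref{lem:curve} and its dual give the first assertion. Assume that both curves are smooth. Parametrize $C$ by (\ref{param}), with $\theta_j=\vv(t+j)$. The dual of Lemma \ref{lem:phi} gives an elliptic function $g$ of degree at most $6$ with
\[
\alpha^*_j=g(t+j),\qquad\beta^*_j=g(-t-j-1).
\]
Put $f(p)=(g(p),g(p-1))$. By Lemma \ref{lem:phi}, $\Gamma^*(f(p))$ vanishes at $29$ or more of the points $t+n$. It is a section of a bundle of degree at most $24$, so it vanishes identically. Thus $f$ maps $C$ to $C^*$, with degree at most $3$.

The map $\varphi\circ f$ has degree at most $18$. It agrees with the degree two map $p\mapsto\vv(p)$ at $29$ points, so the two are equal. Therefore $f$ is an isomorphism, and $g$ has degree $2$. After a linear change of the variable $y$, we have $g(p)=\vv(p+m^*)$ for some $m^*$. Put $m=1-m^*$.

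Now $C^*$ is also given by (\ref{param}), with the same lattice, and $\varphi(\vv(p+1),\vv(p))=\vv(p+m)$. So $\theta^*_i=\vv(t^*+i)$ for some $t^*$. Evaluating $\varphi$ at $p=t^*+i$ and $p=-t^*-i-1$ gives $\alpha_i$ and $\beta_i$ as in (\ref{grid}). The formula for $g$ gives $\alpha^*_j$ and $\beta^*_j$ as in (\ref{grid}).
\epf

\section{Closing remarks}

We end with three problems.

Does every tridiagonal pair of pencils of large diameter have a classical grid? Theorem \ref{thm:conv} leaves open the pairs that are not transverse, and those with a singular curve. A positive answer would make Theorem \ref{thm:class} a classification of all pairs of large diameter.

For tridiagonal pairs of type I with $q$ not a root of unity, the dimensions $\rho_i$ are determined by the $q$-strings among the zeros of the Drinfel'd polynomial \cite{ITaug}. We expect a similar formula for elliptic grids, in terms of the strings $u,u+1,u+2,\ldots$ among the zeros of $P_w$. We have not proved this.

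Bidiagonal pairs give modules for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$, and tridiagonal pairs of $q$-Racah type give modules for the $q$-Onsager algebra. The algebra $T$ used here depends on $d$. It would be interesting to have an elliptic algebra, independent of $d$, that acts on all the pairs of Theorem \ref{thm:constr}.

\end{document}
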